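\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title[On a conjecture of Lovett, Solomon and Zhang]{On a conjecture of Lovett, Solomon and Zhang on DNF compression and a sharp trade-off for covers of increasing families}
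\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gopalan, Meka and Reingold (2013) proved that a monotone DNF of width $w$ can be approximated from above, to any fixed error, by a monotone DNF with $w^{O(w)}$ terms. Lovett, Solomon and Zhang conjectured that $(\log w)^{O(w)}$ terms suffice. We disprove this conjecture: $w^{(1/2-o(1))w}$ terms can be necessary, even if the error allowed is $0.99$. We also find the exact exponent when the approximation is tested at a slightly lower density. The upper bound is based on the spread lemma, which we reprove using the minimum fragments of Park and Pham.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

A DNF of width $w$ can have arbitrarily many terms, but a bounded number of terms describes it up to a small error. Statements of this kind, known as DNF compression or sparsification, are closely tied to sunflowers, and are used in pseudorandomness, approximate counting and learning \cite{GMR,LZ,LWZ}. Approximation from below is well understood: by results of Lovett and Zhang \cite{LZ} and of Lovett, Wu and Zhang \cite{LWZ}, for any fixed error it is enough to keep $2^{O(w)}$ of the terms. Approximation from above is a different matter, because every term has to be accounted for, however little it contributes. The basic result is the following, which we state in the monotone case.

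\begin{theorem}[Gopalan, Meka and Reingold \cite{GMR}]\label{thm:GMR}
There is a constant $C$ with the following property. For $w\ge 2$, $0<\eps\le 1/3$ and any monotone DNF $f$ of width at most $w$, there is a monotone DNF $g\ge f$, of width at most $w$ and with at most $(w\log(1/\eps))^{Cw}$ terms, that differs from $f$ on at most an $\eps$-fraction of the inputs.
\end{theorem}

Lovett, Solomon and Zhang \cite{LSZ} conjectured that the number of terms in Theorem~\ref{thm:GMR} can be lowered to
\begin{equation}\label{conj}
\left(\frac{\log w}{\eps}\right)^{O(w)}.
\end{equation}
In this paper we disprove the conjecture (Theorem~\ref{thm:main}) and determine how the number of terms depends on a small loss in density (Theorem~\ref{thm:tradeoff}). We state the two results first, and return to their background afterwards.

It is convenient to speak of set systems. For a finite set $X$ and $p\in[0,1]$, let $X_p$ be the random subset of $X$ containing each element independently with probability $p$, and let $\mu_p$ be its law. For $\cF\sub 2^X$, let $\up{\cF}$ be the family of sets that contain a member of $\cF$, and write $\up{K}$ for $\up{\{K\}}$. We call $\cF$ \emph{$w$-bounded} if its members have size at most $w$, and we call $\cG\sub 2^X$ a \emph{cover} of $\cF$ if $\cF\sub\up{\cG}$. Thus a monotone DNF of width at most $w$ is a $w$-bounded family, and a monotone DNF lying above it is a cover.

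Our first result says that a small cover may be unable to give any useful approximation at all.

\begin{theorem}\label{thm:main}
Let $\delta,\eps>0$. For all sufficiently large $w$ there is a $w$-bounded family $\cF$ with $\mu_{1/2}(\up{\cF})\le\eps$ such that every cover $\cG$ of $\cF$ with $|\cG|\le w^{(1/2-\delta)w}$ satisfies
\[
\mu_{1/2}(\up{\cG})\ge 1-\eps .
\]
\end{theorem}

\noindent So \eqref{conj} fails for every fixed error less than $1$, and the bound $w^{O(w)}$ of Theorem~\ref{thm:GMR} is optimal up to the constant in the exponent. To our knowledge, all previous lower bounds for fixed error were at most $(\log w)^{O(w)}$.

Our second result explains what goes wrong. For $0\le\eta\le 1$ and $0<\eps<1$, let $s(w,\eta,\eps)$ be the least $s$ such that every $w$-bounded family $\cF$ has a cover $\cG$ with $|\cG|\le s$ and
\[
\mu_{(1-\eta)/2}(\up{\cG})\le\mu_{1/2}(\up{\cF})+\eps .
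\]
The conjecture concerns $\eta=0$.

\begin{theorem}\label{thm:tradeoff}
For fixed $0<\alpha\le 1/2$ and $0<\eps<1$,
\begin{equation}\label{sharp}
s(w,w^{-\alpha},\eps)=w^{(\alpha+o(1))w}\qquad\text{as } w\to\infty .
\end{equation}
Moreover, there is a constant $C$ such that for all $w\ge1$, $0<\eta\le1$ and $0<\eps<1$,
\begin{equation}\label{upper}
s(w,\eta,\eps)\le\left(\frac{C\log(2w/\eps)}{\eta}\right)^{w}
\quad\text{and}\quad
s(w,0,\eps)\le\big(C(w+\log(1/\eps))\big)^{w}.
\end{equation}
\end{theorem}

In particular, the conjectured bound does hold once the density is lowered by a factor $1-1/\mathrm{polylog}(w)$, and the trade-off in \eqref{upper} has the correct exponent for all $\eta=w^{-\alpha}$ with $0<\alpha\le1/2$.

Two questions are not settled here. For $\eta=0$ we locate the exponent only between $1/2$ and $1$. Also, our lower bound applies to monotone approximators, as in the conjecture above. Whether Theorem~\ref{thm:GMR} can be improved when $g$ may use negated variables is left open.

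\mn\textbf{More context and definitions.}
The conjecture arose in work on sunflowers: it is shown in \cite{LSZ} that it implies a bound of $(\log w)^{O(w)}$ on the size of a $w$-uniform family with no sunflower with a given number of petals. Alweiss, Lovett, Wu and Zhang \cite{ALWZ} soon proved that bound by another route, and a proof of the sunflower conjecture itself has recently been announced \cite{OAI}. These results do not decide the compression problem. Neither do the recent proofs of Friedgut's conjecture on narrow DNFs \cite{LM,FM}, in which errors on both sides are allowed.

The problem is also close to Talagrand's question \cite{T10} of when a family of small measure is small for an explicit reason. By the theorem of Park and Pham \cite{KKC}, a $w$-bounded $\cF$ with $\mu_{1/2}(\up{\cF})<1/2$ has a cover $\cG$ with
\[
\sum_{K\in\cG}\left(\frac{c}{\log w}\right)^{|K|}\le \frac12,
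\]
where $w\ge2$ and $c>0$ is an absolute constant. After discarding members of size more than $w$, this cover has at most $(c^{-1}\log w)^w$ members. The conjecture predicts that a cover of roughly this size can also be chosen to have nearly the same measure as $\up{\cF}$. Theorem~\ref{thm:main} shows that all such covers may have measure close to $1$.

The proof of our upper bounds uses the following notion of Park and Pham. It originates in their work on selector processes \cite{PP}, and we use the plain form from \cite{KKC}.

\begin{mydef}\label{def.fragment}
Let $\cF\sub2^X$, $S\in\cF$ and $W\sub X$. An \emph{$(S,W)$-fragment} is a set $S'\setminus W$, where $S'\in\cF$ and $S'\sub S\cup W$. A \emph{minimum} $(S,W)$-fragment is one of least size.
\end{mydef}

\noindent If $W\notin\up{\cF}$, the minimum fragments form a cover of $\cF$ with no member inside $W$, and the point of \cite{PP,KKC} is that for typical $W$ the large ones have small total cost. However, this cover depends on $W$, while the conjecture asks for one cover that works for most $W$ at once.

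\mn\textbf{Reformulations.}
Theorem~\ref{thm:main} and the lower bound in \eqref{sharp} both follow from the next statement.

\begin{theorem}\label{thm:main'}
Let $0<\delta<\alpha\le1/2$ and $0<\eps<1$, and put $q=(1-w^{-\alpha})/2$. For all sufficiently large $w$ there is a $w$-bounded family $\cF$ with $\mu_{1/2}(\up{\cF})\le\eps$ such that every cover $\cG$ of $\cF$ with $|\cG|\le w^{(\alpha-\delta)w}$ satisfies $\mu_q(\up{\cG})\ge1-\eps$.
\end{theorem}

\noindent In turn, it is enough to force a large ratio between the two measures.

\begin{theorem}\label{thm:main''}
Let $0<\delta<\alpha\le1/2$ and $\Lambda\ge1$, and put $q=(1-w^{-\alpha})/2$. For all sufficiently large $w$ there is a nonempty $w$-bounded family $\cF$ such that every cover $\cG$ of $\cF$ with $|\cG|\le w^{(\alpha-\delta)w}$ satisfies
\[
\mu_q(\up{\cG})\ge\Lambda\,\mu_{1/2}(\up{\cF}).
\]
\end{theorem}

The proof of Theorem~\ref{thm:main''} uses an obstruction that can be phrased in terms of minimum fragments. Suppose that $W\notin\up{\cF}$ and $S\setminus W=\{e\}$, so that $\{e\}$ is the minimum $(S,W)$-fragment. A cover that avoids $W$ must then keep $e$ when it shortens $S$. We build a family in which, as $W$ runs over typical sets, these one-element fragments sweep out almost all of $S$, although almost every element of $S$ can be chosen in about $w^{\alpha}$ ways. The construction uses two known gadgets. One is a variant of the tribes function of Ben-Or and Linial \cite{BL}. The other is Talagrand's random DNF \cite{T96}, which serves as an address, as it does in lower bounds for monotonicity testing \cite{BB,CWX}. What is new is a product of addresses that lets a small set be consistent with very many equally likely explanations of why $W$ fails.

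The upper bounds use minimum fragments in their original role, through the spread lemma of \cite{ALWZ,FKNP,Rao,BCW}. Given that lemma they are not difficult, and their main interest is that they match the construction.

\mn\textbf{Organization.}
Section~\ref{sec.lower} contains the construction and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec.upper} we prove the upper bounds and complete the proof of Theorem~\ref{thm:tradeoff}. We write $[n]=\{1,\ldots,n\}$ and use natural logarithms. Constants have not been optimized.

\section{Proof of Theorem \ref{thm:main}}\label{sec.lower}

\subsection{Reductions between Theorem \ref{thm:main}, Theorem \ref{thm:main'} and Theorem \ref{thm:main''}}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:main'}]
We may assume that $\delta<1/2$ and $\eps<1$. Take $\alpha=1/2$, and note that $\mu_{1/2}(\up{\cG})\ge\mu_q(\up{\cG})$ because $\up{\cG}$ is increasing.
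\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main'} from Theorem \ref{thm:main''}]
Let $\cF'$ be given by Theorem~\ref{thm:main''} with
\[
\Lambda=\frac{2}{\eps}\max\{1,\log(1/\eps)\},
\]
and let $a=\mu_{1/2}(\up{\cF'})>0$. Applying that theorem to the cover $\{\emptyset\}$ gives $a\le1/\Lambda\le\eps/2$. Hence $r:=\lfloor\eps/a\rfloor$ is at least $\eps/(2a)$. Let $\cF$ be the union of $r$ copies of $\cF'$ on disjoint ground sets. Then $\mu_{1/2}(\up{\cF})\le ra\le\eps$.

Let $\cG$ be a cover of $\cF$ with $|\cG|\le w^{(\alpha-\delta)w}$. The members of $\cG$ lying in any one of the ground sets cover the corresponding copy of $\cF'$, so they generate an event of $\mu_q$-measure at least $\Lambda a$. These $r$ events are independent, and therefore
\[
\mu_q(\up{\cG})\ge1-(1-\Lambda a)^r\ge1-e^{-\Lambda\eps/2}\ge1-\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main''}}\label{sec.core}

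Throughout this subsection $\alpha,\delta,\Lambda$ and $q$ are as in Theorem~\ref{thm:main''}, and $\eta=w^{-\alpha}$. Fix the constants
\begin{equation}\label{constants}
\theta=\frac{\delta}{3},\qquad b=\lceil1/\theta\rceil,\qquad\lambda=\frac{\theta}{100b},\qquad
t=\left\lceil\frac{4\Lambda}{\theta}\left(\frac2\lambda\right)^{b+1}\right\rceil .
\end{equation}
Asymptotic notation refers to $w\to\infty$, and $w$ is assumed large. In particular $1/3\le q\le1/2$.

We begin with an outline. The family $\cF$ will be a product of $t$ copies of a family $\cF_0$. A typical member $S$ of $\cF_0$ consists of a short header together with one element from each of $m$ disjoint blocks of size $d$. A cover with far fewer than $d^{tm}$ members has to forget a positive fraction of the block elements. We will pair $S$ with a set $W\notin\up{\cF_0}$ that contains all of $S$ except for its element in one block, in such a way that $S$ gives no information about which block this is.

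The difficulty is that $W$ should be a typical set, and yet it has to miss an entire block. We arrange that $W$ determines an address, and that the empty block appears by chance among exponentially many candidates at that address. The other blocks are then chosen to fit it. The header leaves $M$ possibilities for each of $b$ parts of the address. Its length is proportional to $bM$, while the number of blocks is $M^b$, and this is what makes the header short.

Set
\[
d=\lceil w^{\alpha-\theta}\rceil,\qquad M=\left\lfloor\big((1-\theta)w/t\big)^{1/b}\right\rfloor,\qquad m=M^b=(1-\theta+o(1))\frac wt .
\]
Let $\pi=\pr(\Bin(3d,q)=2d)$. Since $\binom{3d}{d}\le(27/4)^d$ and $q^2(1-q)\le1/8$, we have $\pi=o(1)$. For $x\ge2d$, the ratio $\pr(\Bin(3d,q)=x+1)/\pr(\Bin(3d,q)=x)$ is at most $1/2$, so
\begin{equation}\label{tail}
\pr(\Bin(3d,q)>2d)\le\pi .
\end{equation}
Let $k$ be the least positive integer with $M^{3d}(1-q)^k\le\lambda$, and let $h=\lfloor\lambda/\pi\rfloor$. Then
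\begin{equation}\label{lambdas}
\lambda_1:=M^{3d}(1-q)^k\quad\text{and}\quad\lambda_2:=h\pi\quad\text{both lie in }[\lambda/2,\lambda].
\end{equation}
We have $k=O(d\log w)$ and $M\le w^\theta$, so $bk^2M=O(w^{1-\theta}\log^2w)$. Consequently
\begin{equation}\label{sizes}
k\eta=o(1),\qquad d\eta=o(1),\qquad d=o(m),\qquad bk^2M+2d+m\le w/t .
\end{equation}

Let $I=[3d]$. A \emph{key} is an element of $\ZZ_M^I$. For a key $c$ and $Y\in\binom Id$, the \emph{line} $L(c,Y)$ is the set of $M$ keys $c+a\one_Y$, $a\in\ZZ_M$. To each key $c$ we attach a $k$-element subset $Q_c$ of $A:=[k]\times[kM]$, and for a set $L$ of keys we write $Q(L)=\bigcup_{c\in L}Q_c$.

\begin{obs}\label{obs.Q}
The sets $Q_c$ can be chosen so that, for independent uniformly random $c$ and $Y$, and $L=L(c,Y)$,
\begin{equation}\label{Qchoice}
\EE\Big[\sum_{c'\notin L}(1-q)^{|Q_{c'}\setminus Q(L)|}+\sum_{c'\ne c}(1-q)^{|Q_{c'}\setminus Q_c|}\Big]\le6\lambda .
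\end{equation}
\end{obs}

\begin{proof}[Justification.]
Let the $Q_c$ be the graphs of independent uniformly random functions from $[k]$ to $[kM]$. Fix a set $L$ of at most $M$ keys and a key $c'\notin L$. Given $Q(L)$, the $k$ points of $Q_{c'}$ fall in $Q(L)$ independently, each with probability at most $1/k$. As $q\le1-q$,
\[
\EE(1-q)^{|Q_{c'}\setminus Q(L)|}\le(1-q+q/k)^k\le e(1-q)^k .
\]
Apply this both to a line and to a single key. The left side of \eqref{Qchoice}, averaged over the choice of the sets $Q_c$, is then at most $2e\lambda_1\le6\lambda$.
\end{proof}

Fix such a choice. Let $A^1,\ldots,A^b$ be disjoint copies of $A$, let $Q^\beta_c\sub A^\beta$ be the copy of $Q_c$, and let $A^*=A^1\cup\cdots\cup A^b$. Our ground set is the disjoint union
\[
\Omega=A^*\cup\big([h]\times I\times\ZZ_M^b\big).
\]
An \emph{address} is a function $u:I\to\ZZ_M^b$, or equivalently a $b$-tuple of keys $(u^1,\ldots,u^b)$. For an address $u$ and $g\in[h]$, put
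\[
C(u)=\bigcup_{\beta\in[b]}Q^\beta_{u^\beta},\qquad R(g,u)=\{(g,i,u(i)):i\in I\}.
\]
We call $R(1,u),\ldots,R(h,u)$ the \emph{rows} of $u$. They are disjoint sets of size $3d$.

\begin{mydef}\label{def.family}
An address $u$ is \emph{open} in $W\sub\Omega$ if $W\cap C(u)=\emptyset$. It is \emph{served} in $W$ if some row of $u$ contains more than $2d$ elements of $W$. Let $\cH$ be the family of sets in which every open address is served, and let
\[
\cF_0=\{S\in\cH:|S|\le w/t\}.
\]
Let $\cN$ be the family of sets $W$ that have exactly one open address, and for which one row of that address contains exactly $2d$ elements of $W$ and all its other rows contain fewer.
\end{mydef}

\noindent The family $\cH$ is increasing, so $\up{\cF_0}\sub\cH$. Also $\cN\cap\cH=\emptyset$. We first check that the change of density has little effect on $\up{\cF_0}$.

\begin{prop}\label{prop.density}
We have $\mu_{1/2}(\up{\cF_0})\le\mu_q(\up{\cF_0})+o(1)$.
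\end{prop}

\begin{proof}
Suppose that $W\in\cH$ has at most $m/(3d)$ open addresses. Keep $W\cap A^*$ and, for each open address, the part of $W$ in one row that serves it. The result is a member of $\cH$ of size at most $bk^2M+m\le w/t$, so $W\in\up{\cF_0}$. Under $\mu_q$ the expected number of open addresses is $\lambda_1^b\le1$. By Markov's inequality and \eqref{sizes},
\[
\mu_q(\cH\setminus\up{\cF_0})\le3d/m=o(1).
\]
It remains to show that $\mu_{1/2}(\cH)\le\mu_q(\cH)+o(1)$.

Couple $W\sim\mu_q$ and $W'\sim\mu_{1/2}$ coordinatewise so that $W\sub W'$. If $W'\in\cH$ and $W\notin\cH$, then some address is open and not served in $W$, and is either not open or served in $W'$. Since $1-q=(1+\eta)/2$, the expected number of addresses that are open in $W$ and not in $W'$ is
\[
\lambda_1^b\big(1-(1+\eta)^{-kb}\big)\le kb\eta=o(1).
\]
On a set of size $3d$, the density of $\mu_{1/2}$ with respect to $\mu_q$ is at most $(1-\eta)^{-3d}$. So by \eqref{tail}, the expected number of addresses that are open in $W$, and served in $W'$ but not in $W$, is at most
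\begin{align*}
&\lambda_1^b\,h\,\big(\pr(\Bin(3d,1/2)>2d)-\pr(\Bin(3d,q)>2d)\big)\\
&\qquad\le\lambda_1^b\lambda_2\big((1-\eta)^{-3d}-1\big)=o(1).\qedhere
\end{align*}
\end{proof}

We now define the random pair $(S,W)$. Choose, independently and uniformly, an address $u$, an index $g\in[h]$, a set $Y\in\binom Id$ and an element $J\in\ZZ_M^b$. Independently of these, let $V\sub\Omega$ have law $\mu_q$. For $j\in\ZZ_M^b$, let $u_j$ be the address that equals $u(i)+j$ for $i\in Y$ and $u(i)$ for $i\notin Y$. Put
\[
P=\{(g,i,u(i)):i\notin Y\},\qquad B_j=\{(g,i,u(i)+j):i\in Y\}.
\]
The $m$ \emph{blocks} $B_j$ have size $d$ and are disjoint from each other and from $P$. We have $|P|=2d$ and
\begin{equation}\label{row}
R(g,u_j)=P\cup B_j\qquad\text{for every }j .
\end{equation}
Using fresh randomness for each $j$, choose $e_j$ uniformly from $V\cap B_j$, or from $B_j$ if $V\cap B_j=\emptyset$. Finally, let
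\begin{align*}
S&=\Big((V\cap A^*)\setminus\bigcup_jC(u_j)\Big)\cup P\cup\{e_j:j\in\ZZ_M^b\},\\
W&=(V\cup P)\setminus\big(C(u_J)\cup B_J\big).
\end{align*}
Note that $J$ plays no part in the definition of $S$.

\begin{prop}\label{prop.laws}
The following hold.
\begin{enumerate}[(a)]
\item Given $(u,g,Y)$, the elements $e_j$ are independent and $e_j$ is uniform in $B_j$.
\item For every $W'\in\cN$, we have $\pr(W=W')=\mu_q(W')/(\lambda_1^b\lambda_2)$.
\item The law of $V\cup P$ is at total variation distance $o(1)$ from $\mu_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because the blocks are disjoint and the law of $e_j$ is invariant under permutations of $B_j$.

For (b), note that the triple $(u_J,g,Y)$ is uniformly distributed on its $M^{3db}h\binom{3d}{d}$ possible values. Given this triple, $W$ has law $\mu_q$ conditioned on the event that $u_J$ is open and that the elements missing from $R(g,u_J)$ are exactly those in the positions $Y$. This event has measure $(1-q)^{kb+d}q^{2d}$. Each $W'\in\cN$ belongs to the event for exactly one triple, and
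\[
M^{3db}h\binom{3d}{d}(1-q)^{kb+d}q^{2d}=\lambda_1^b\lambda_2 .
\]

For (c), the density of $V\cup P$ with respect to $\mu_q$ is $\varphi(Z)=q^{-2d}\,\pr(P\sub Z)$. Let $(u',P')$ be an independent copy of $(u,P)$. Then $|P\cap P'|$ is at most the number of $i\in I$ with $u(i)=u'(i)$, which has law $\Bin(3d,1/m)$. Hence
\[
\int\varphi^2\,d\mu_q=\EE\,q^{-|P\cap P'|}\le(1+2/m)^{3d}=1+o(1),
\]
and (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

By (c), we can use $V\cup P$ and fresh randomness to define a set $U$ with law exactly $\mu_q$ such that $\pr(U\ne V\cup P)=o(1)$. We say that the outcome is \emph{valid} if $S\in\cF_0$ and $S\sub U$. This property does not depend on $J$. We say that it is \emph{regular} if it is valid, $W\in\cN$, and
\begin{equation}\label{fragment}
S\setminus W=\{e_J\}.
\end{equation}
In a regular outcome $W\notin\up{\cF_0}$, so $\{e_J\}$ is the minimum $(S,W)$-fragment.

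\begin{prop}\label{prop.regular}
The outcome is regular with probability at least $1-9b\lambda$.
\end{prop}

\begin{proof}
Consider the following events.
\begin{enumerate}[(i)]
\item $U=V\cup P$, and $V$ meets every block.
\item For each $\beta$, every key $c'$ with $Q^\beta_{c'}\cap S=\emptyset$ lies on $L(u^\beta,Y)$.
\item For each $\beta$, the only key $c'$ with $Q^\beta_{c'}\cap W=\emptyset$ is $u_J^\beta$.
\item For each $g'\ne g$, the row $R(g',u_J)$ contains fewer than $2d$ elements of $W$.
\end{enumerate}
Event (i) fails with probability at most $o(1)+m(1-q)^d=o(1)$. The set $S\cap A^\beta$ is obtained from $V\cap A^\beta$ by deleting the copy of $Q(L(u^\beta,Y))$, and $W\cap A^\beta$ is obtained from it by deleting $Q^\beta_{u_J^\beta}$. Both $(u^\beta,Y)$ and $u_J^\beta$ are uniformly distributed. So by \eqref{Qchoice} and a union bound, the probability that (ii) or (iii) fails is at most $6b\lambda$. On the rows in (iv) the set $W$ agrees with $V$, so by \eqref{tail} that event fails with probability at most $2h\pi\le2\lambda$. The total is at most $9b\lambda$.

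Suppose that all four events hold. By (ii), every address that is open in $S$ is one of the $u_j$. By \eqref{row}, the row $R(g,u_j)$ contains the $2d+1$ elements of $P\cup\{e_j\}\sub S$. Thus $S\in\cH$, and $S\in\cF_0$ by \eqref{sizes}. By (i), each $e_j$ lies in $V$, which gives both $S\sub U$ and \eqref{fragment}. Finally $W\cap R(g,u_J)=P$, so (iii) and (iv) give $W\in\cN$.
\end{proof}

Since a valid outcome has $U\in\up{\cF_0}$, we obtain in particular
\begin{equation}\label{a0}
a_0:=\mu_q(\up{\cF_0})\ge1-9b\lambda\ge1/2 .
\end{equation}

We can now define $\cF$. Take disjoint copies $\Omega_1,\ldots,\Omega_t$ of $\Omega$, and let $\cF$ consist of all unions of $t$ sets, one from the copy of $\cF_0$ in each $\Omega_n$. This family is nonempty and $w$-bounded. By Proposition~\ref{prop.density} and \eqref{a0},
\begin{equation}\label{Fsmall}
\mu_{1/2}(\up{\cF})\le(a_0+o(1))^t\le2a_0^t .
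\end{equation}

Let $\cG$ be a cover of $\cF$ with $|\cG|\le w^{(\alpha-\delta)w}$. Run the experiment above independently in each $\Omega_n$, and denote the results by $S_n,W_n,U_n,J_n,e_{n,j}$. Let $\cA$ be the event that $U_n\in\up{\cF_0}$ for all $n$, so that $\pr(\cA)=a_0^t\ge2^{-t}$. On $\cA$, put $S'_n=S_n$ if the $n$th outcome is valid. Otherwise let $S'_n$ be a member of $\cF_0$ contained in $U_n$, chosen by a fixed rule. In both cases $S_n'\sub U_n$. Again by a fixed rule, choose $K\in\cG$ with
\[
K\sub S'_1\cup\cdots\cup S'_t .
\]
Neither $\cA$ nor $K$ depends on $J_1,\ldots,J_t$. The next lemma says that $K$ often misses the minimum fragment.

\begin{lemma}\label{ML}
We have
\[
\sum_{n=1}^t\pr\big(\text{the $n$th outcome is regular and }e_{n,J_n}\notin K\ \big|\ \cA\big)\ge\frac{\theta t}{2}.
\]
\end{lemma}

Let us see that this finishes the proof of Theorem~\ref{thm:main''}. Let $\cD_n$ be the family of $Z\in\up{\cG}$ such that $Z\cap\Omega_n\in\cN$ and $Z\cap\Omega_{n'}\in\up{\cF_0}$ for all $n'\ne n$. These families are pairwise disjoint, because $\cN\cap\up{\cF_0}=\emptyset$. Put
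\[
Z_n=W_n\cup\bigcup_{n'\ne n}U_{n'} .
\]
If $\cA$ holds, the $n$th outcome is regular and $e_{n,J_n}\notin K$, then $K\sub Z_n$ by \eqref{fragment}, and so $Z_n\in\cD_n$. On the other hand, the $t$ parts of $Z_n$ are independent, and Proposition~\ref{prop.laws}(b) gives
\[
\pr(Z_n\in\cD_n)=\frac{\mu_q(\cD_n)}{\lambda_1^b\lambda_2}.
\]
By Lemma~\ref{ML}, \eqref{lambdas}, \eqref{constants} and \eqref{Fsmall},
\[
\mu_q(\up{\cG})\ge\sum_{n=1}^t\mu_q(\cD_n)\ge\left(\frac\lambda2\right)^{b+1}\frac{\theta t}{2}\,a_0^t\ge2\Lambda a_0^t\ge\Lambda\,\mu_{1/2}(\up{\cF}),
\]
as required.

\begin{proof}[Proof of Lemma \ref{ML}]
On $\cA$, let $N$ be the number of pairs $(n,j)$ such that the $n$th outcome is valid and $e_{n,j}\in K$. We first show that
\begin{equation}\label{forget}
\pr\big(N\ge(1-\theta)tm\ \big|\ \cA\big)=o(1).
\end{equation}
Condition on the triples $(u,g,Y)$ of all $t$ experiments, which determine the blocks. If $\cA$ holds and $N\ge(1-\theta)tm$, then there are $K'\in\cG$ and $E\sub[t]$, namely $K$ and the set of valid outcomes, with the following two properties:
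\begin{itemize}
\item $K'$ has at least $(1-\theta)tm$ elements in the blocks of the experiments $n\in E$;
\item each of these elements is the element $e_{n,j}$ of its block.
\end{itemize}
For fixed $K'$ and $E$ with the first property, the second has probability at most $d^{-(1-\theta)tm}$ by Proposition~\ref{prop.laws}(a). Since $\alpha\le1/2$, we have $(\alpha-\theta)(1-\theta)^2\ge\alpha-2\theta$, and so
\[
d^{(1-\theta)tm}\ge w^{(\alpha-2\theta-o(1))w}.
\]
A union bound over $K'$ and $E$, together with $\delta=3\theta$, now shows that the left side of \eqref{forget} is at most
\[
\frac{2^t\,|\cG|\,d^{-(1-\theta)tm}}{\pr(\cA)}\le4^t\,w^{-(\theta-o(1))w}=o(1).
\]

Each $J_n$ is uniform on $m$ values and is independent of $\cA$, $K$, the elements $e_{n,j}$ and the validity of the outcomes. As $N\le tm$, it follows from \eqref{forget} that
\[
\sum_{n=1}^t\pr\big(\text{the $n$th outcome is valid and }e_{n,J_n}\in K\ \big|\ \cA\big)=\frac{\EE[N\mid\cA]}{m}\le(1-\theta+o(1))t .
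\]
Because the experiments are independent, Proposition~\ref{prop.regular} and \eqref{a0} give
\[
\pr(\text{the $n$th outcome is not regular}\mid\cA)\le9b\lambda/a_0\le\theta/4 .
\]
Regular outcomes are valid, so the sum in the lemma is at least
\[
t-\theta t/4-(1-\theta+o(1))t\ge\theta t/2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:tradeoff}}\label{sec.upper}

\subsection{Covers whose members are easy to complete}

The upper bounds come from a small cover in which every member can be completed, with high probability, by a sparse random set.

\begin{theorem}\label{thm:kernels}
There is a constant $C_0$ with the following property. For $w\ge1$, $0<\rho\le1$ and $0<\gamma<1$, every $w$-bounded $\cF\sub2^X$ has a $w$-bounded cover $\cG$ such that
\[
|\cG|\le\left(\frac{C_0\log(2w/\gamma)}{\rho}\right)^w
\]
and $\pr(K\cup X_\rho\in\up{\cF})\ge1-\gamma$ for every $K\in\cG$.
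\end{theorem}

The members of $\cG$ play the part of the kernels of robust sunflowers \cite{Ros} in the proof of Theorem~\ref{thm:GMR}. In that proof sunflowers are removed one at a time. We find all the kernels at once from a single fractional packing, which may be seen as a fractional form of the spread approximation of Kupavskii and Zakharov \cite{KZ}.

\subsection{Proof of Theorem \ref{thm:tradeoff} assuming Theorem \ref{thm:kernels}}

Let $\cF$ be $w$-bounded. For the first bound in \eqref{upper}, let $q=(1-\eta)/2$, and apply Theorem~\ref{thm:kernels} with $\rho=\eta/(1+\eta)\ge\eta/2$ and $\gamma=\eps$. The union of independent sets $X_q$ and $X_\rho$ has law $\mu_{1/2}$. Conditioning on $X_q$, we get
\[
\mu_{1/2}(\up{\cF})\ge(1-\eps)\mu_q(\up{\cG})\ge\mu_q(\up{\cG})-\eps .
\]

For the second bound, apply Theorem~\ref{thm:kernels} with $\rho=1/4$ and $\gamma=\eps(2/3)^w$, and note that $\log(2w/\gamma)\le2(w+\log(1/\eps))$. Let $Z$ be the union of independent sets $X_{1/3}$ and $X_{1/4}$, so that $Z$ has law $\mu_{1/2}$. Given $Z$, each of its elements lies in $X_{1/3}$ independently with probability $2/3$. As $\cG$ is $w$-bounded,
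\[
(2/3)^w\,\mu_{1/2}(\up{\cG}\setminus\up{\cF})\le\pr\big(X_{1/3}\in\up{\cG},\ Z\notin\up{\cF}\big)\le\gamma .
\]
Thus $\mu_{1/2}(\up{\cG})\le\mu_{1/2}(\up{\cF})+\eps$, and \eqref{upper} is proved.

The upper bound in \eqref{sharp} is the case $\eta=w^{-\alpha}$ of \eqref{upper}. For the lower bound, apply Theorem~\ref{thm:main'} with $(1-\eps)/3$ in place of $\eps$. It gives $s(w,w^{-\alpha},\eps)>w^{(\alpha-\delta)w}$ for each $0<\delta<\alpha$ and all sufficiently large $w$. \qed

\subsection{Proof of Theorem \ref{thm:kernels}}

A measure $\nu$ on $2^X$ is \emph{$\kappa$-spread} if $\nu(\up{T})\le\kappa^{-|T|}$ for every $T\sub X$. Taking $T=\emptyset$ shows that its total mass is at most $1$. Put
\[
r=\lceil4\log(2w/\gamma)\rceil,\qquad\sigma=\rho/r,\qquad\kappa=64/\sigma .
\]
The next two statements amount to the spread lemma. They are known (see \cite{ALWZ,FKNP,Rao,BCW,Bell}), and we include the minimum fragment proof, following \cite{KKC}, to keep the paper self-contained.

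Given a measure $\nu$, a set $S$ in its support and $W\sub X$, let $T(S,W)$ be a minimum $(S,W)$-fragment with respect to the support of $\nu$, with ties broken by a fixed rule. Note that $T(S,W)\sub S\setminus W$.

\begin{prop}\label{prop.halve}
Let $\ell\ge1$, and let $\nu$ be a $\kappa$-spread measure with $\ell$-bounded support. If $W$ has law $\mu_\sigma$, then
\[
\EE\,\nu\{S:|T(S,W)|>\ell/2\}\le4^{-\ell}.
\]
\end{prop}

\begin{proof}
Fix $i$, and let $\cU_i(W)$ be the family of those sets $T(S,W)$ that have size $i$. For $T\in\cU_i(W)$, consider $Z=W\cup T$. It contains some member of the support. Let $\hat S(Z)$ be one such member, chosen as a function of $Z$ alone. If $T=T(S,W)$, then $\hat S(Z)\setminus W$ is an $(S,W)$-fragment contained in $T$, so it equals $T$ by minimality. Hence $T\sub\hat S(Z)$, and each $Z$ arises from at most $\binom\ell i$ pairs $(W,T)$. Since $\mu_\sigma(W)\le\sigma^{-i}\mu_\sigma(Z)$,
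\[
\EE\,\nu\{S:|T(S,W)|=i\}\le\sum_W\mu_\sigma(W)\sum_{T\in\cU_i(W)}\kappa^{-i}\le\binom\ell i(\sigma\kappa)^{-i}=\binom\ell i64^{-i}.
\]
The sum of these bounds over $i>\ell/2$ is at most $2^\ell8^{-\ell}$.
\end{proof}

\begin{lemma}\label{lem.spread}
If $\nu$ is a $\kappa$-spread probability measure with $w$-bounded support, then $X_\rho$ contains a member of the support of $\nu$ with probability at least $1-\gamma$.
\end{lemma}

\begin{proof}
Let $W_1,\ldots,W_r$ be independent with law $\mu_\sigma$. Their union has density at most $r\sigma=\rho$, so it is enough to prove the statement for this union.

We maintain an integer $\ell$ and a $\kappa$-spread measure with $\ell$-bounded support, starting from $w$ and $\nu$. While $\ell\ge1$, call round $n$ \emph{successful} if the current measure gives mass at most $2\cdot4^{-\ell}$ to the sets $S$ with $|T(S,W_n)|>\ell/2$. In that case discard these sets, move the mass of every other $S$ to $T(S,W_n)$, and replace $\ell$ by $\lfloor\ell/2\rfloor$. The new measure is $\kappa$-spread because $T(S,W_n)\sub S$. In an unsuccessful round nothing changes. Once $\ell=0$, all later rounds count as successful and change nothing.

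By induction, after round $n$ the union of $W_1,\ldots,W_n$ with any set in the current support contains a member of the original support. The total mass discarded is at most $2\sum_{\ell\ge1}4^{-\ell}<1$. So once $\ell=0$ the empty set has positive mass, and we are done. This happens after $v=\lfloor\log_2w\rfloor+1$ successes.

By Proposition~\ref{prop.halve} and Markov's inequality, each round is successful with probability at least $1/2$, given the past. If $\xi$ is the number of successful rounds, then $\EE\,2^{-\xi}\le(3/4)^r$, and so
\[
\pr(\xi<v)\le2^v(3/4)^r\le2w(3/4)^r\le\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
Among the $\kappa$-spread measures supported on $\cF$, choose one, $\nu$, of largest total mass. Let
\[
\cG=\{K\sub X:\nu(\up{K})=\kappa^{-|K|}\}.
\]
Every $S\in\cF$ contains a member of $\cG$, since otherwise we could increase the mass of $S$. So $\cG$ covers $\cF$. Each $K\in\cG$ is contained in a member of $\cF$, so $\cG$ is $w$-bounded. Moreover,
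\[
|\cG|\,\kappa^{-w}\le\sum_{K\in\cG}\nu(\up{K})\le\sum_{S\in\cF}\nu(\{S\})\,2^{|S|}\le2^w .
\]
Thus $|\cG|\le(2\kappa)^w$. Since $r\le6\log(2w/\gamma)$, this is the required bound with $C_0=768$.

Finally, let $K\in\cG$. Give each $T\sub X\setminus K$ the mass $\kappa^{|K|}\nu(\{K\cup T\})$. This defines a $\kappa$-spread probability measure with $w$-bounded support. By Lemma~\ref{lem.spread}, with probability at least $1-\gamma$ the set $X_\rho$ contains some $T$ with $K\cup T\in\cF$.
\end{proof}

\end{document}
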